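\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\qini}{q_{\mathrm{ini}}}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\LCount}{L^{\mathrm{Rej}}_{\leq\mathrm{Count}}(\A)}
\newcommand{\LFin}{L^{\mathrm{Rej}}_{\mathrm{Fin}}(\A)}
\newcommand{\LInf}{L^{\mathrm{Acc}}_{\infty}(\A)}
\newcommand{\LUnc}{L^{\mathrm{Acc}}_{\mathrm{Uncount}}(\A)}
\newcommand{\LLarge}{L^{\mathrm{Acc}}_{\mathrm{Large}}(\A)}

\title{Counting Branches in Trees Using Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
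A parity tree automaton normally asks for a run with no rejecting branch. Carayol, Haddad and Serre proved that its language remains $\omega$-regular, at a small cost in size, if one asks instead for a run with
\begin{enumerate}
\item[(i)] finitely many, or countably many, rejecting branches;
\item[(ii)] infinitely many, or uncountably many, accepting branches;
\item[(iii)] a topologically large set of accepting branches.
\end{enumerate}
We give a short proof of this theorem, with the same bounds, that uses neither games nor logic. It rests on the fact that any countable set of branches can be described by choosing one son at each node. A single construction handles (ii) and (iii), and shows that a B\"uchi condition suffices for (iii) too.
\end{abstract}

\section{Introduction}

Since the work of Rabin~\cite{Rabin69}, finite automata have been a basic means of specifying sets of infinite trees. An automaton labels its input with states, and a parity condition divides the branches of the resulting run into accepting and rejecting ones. The classical semantics tolerates no rejecting branch. One may ask what changes when the rejecting branches need only be few, or the accepting ones need only be many.

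Beauquier, Nivat and Niwi\'nski~\cite{BNN91,BN95} began this study by counting accepting branches. Logic gives a general answer: cardinality quantifiers~\cite{BKR10} and the category quantifier over branches~\cite{MSM18} can be eliminated from monadic second-order logic over the binary tree. Passing through formulas does not, however, directly give small automata.

Carayol, Haddad and Serre~\cite{CHS15} obtained small automata for all five criteria in the abstract (see~\cite{CS17} for the journal version and~\cite{CS20} for an extension to games with Nature). For each criterion they design an acceptance game, prove it correct by translating between runs and strategies, and turn it into an automaton. The correctness proofs call on Borel determinacy, on a lemma of~\cite{BN95} about runs with uncountably many accepting branches, and on the Banach--Mazur theorem together with a normal form for its strategies.

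The proof given here needs only K\"onig's lemma and the Baire category theorem. It has two ingredients. The first is that, when a son is chosen at each node, countably many branches eventually follow the choices, and every countable set of branches arises in this way. We call these branches \emph{rays}. An automaton can guess the choices, and so can treat a countable set of branches differently from the rest. Exempting the rays from the parity condition settles the case of countably many rejecting branches. The second ingredient is a lower bound on the colours still to come, which turns the parity condition on rays into a B\"uchi condition. The three criteria on accepting branches then differ only in how often the rays must fork. For largeness this gives a B\"uchi automaton, where~\cite{CHS15} gives a parity automaton with two more colours than the original.

Several devices are borrowed. Choices of sons occur in~\cite{CHS15}, as marked nodes and as direction mappings, and in the skeletons that Boja\'nczyk, Idziaszek and Skrzypczak~\cite{BIS13} use for trees with countably many branches. Recording the least colour between marked nodes, the three-state treatment of finiteness, and the comb in Section~\ref{sec:inf} all follow~\cite{CHS15}. Lower bounds on colours come from the usual translation of parity word automata into B\"uchi automata, and the least reachable colour is a known tool for Banach--Mazur games~\cite{BGK03}. Section~\ref{sec:unc} uses the Cantor--Bendixson condensation argument. Our contribution is to replace the separate games by one lemma on rays and one notion of witness.

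Section~\ref{sec:prelim} sets up rays and automata, and Section~\ref{sec:statement} states the theorem. Sections~\ref{sec:rej}, \ref{sec:acc} and~\ref{sec:large} prove it for rejecting branches, accepting branches and largeness in turn. Section~\ref{sec:games} recovers acceptance games as a consequence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees, Branches and Rays}

\defin{Nodes} are words in $\{0,1\}^*$ and \defin{branches} are words in $\{0,1\}^\omega$. The root is the empty word $\varepsilon$, and the sons of $u$ are $u0$ and $u1$. A node lies on a branch if it is a prefix of it. The \defin{descendants} of $u$ are the nodes with prefix $u$, including $u$ itself. An $A$-labelled tree is a map $\{0,1\}^*\to A$. Countable sets may be finite.

A \defin{subtree} is a nonempty prefix-closed set $T$ of nodes in which every node has a son. Its branches are those whose nodes all belong to $T$, and its \defin{forks} are the nodes with both sons in $T$. A \defin{direction mapping} on $T$ is a map $\delta:T\to\{0,1\}$ with $u\delta(u)\in T$ for all $u\in T$. A node $ui\in T$ with $i\neq\delta(u)$ is a \defin{turn}, and a branch of $T$ with finitely many turns is a \defin{ray}.

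For $u\in T$, let $r(u)$ be the branch that goes to $u$ and then follows $\delta$ forever. The rays are exactly the branches $r(u)$, so there are countably many. The \defin{main ray} $r(\varepsilon)$ is the only one without turns.

\begin{lemma}\label{lem:rays}
Let $\pi_0,\pi_1,\dots$ be a nonempty finite or infinite sequence of branches, and let $T$ be the set of their nodes. There is a direction mapping on $T$ whose rays are exactly the $\pi_n$ and whose main ray is $\pi_0$.
\end{lemma}

\begin{proof}
For $u\in T$, let $n(u)$ be the least $n$ such that $u$ lies on $\pi_n$, and let $\delta(u)$ be the direction that $\pi_{n(u)}$ takes at $u$. Then $n(u\delta(u))=n(u)$, so $r(u)=\pi_{n(u)}$. Thus every ray occurs in the sequence and $r(\varepsilon)=\pi_0$. Conversely, if a branch first occurs at index $n$, a long enough node $u$ on it lies on none of $\pi_0,\dots,\pi_{n-1}$. Then $n(u)=n$ and $\pi_n=r(u)$.
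\end{proof}

\subsection{Tree Automata and Checkers}

A \defin{colouring} is a tree $c$ labelled by a finite set of natural numbers. A branch is \defin{accepting} for $c$ if the $\liminf$ of $c$ along it is even, and \defin{rejecting} otherwise.

A \defin{parity tree automaton} $\A=\langle A,Q,\qini,\Delta,\col\rangle$ has a finite set $Q$ of states, transitions $\Delta\subseteq Q\times A\times Q\times Q$, and a map $\col:Q\to\mathbb N$. A \defin{run} on an $A$-labelled tree $t$ is a $Q$-labelled tree $\rho$ with $\rho(\varepsilon)=\qini$ and $(\rho(u),t(u),\rho(u0),\rho(u1))\in\Delta$ for all $u$. Its accepting branches are those of the colouring $\col\circ\rho$. The language $L(\A)$ consists of the trees having a run with no rejecting branch, and such languages are called \defin{$\omega$-regular}. A \defin{B\"uchi} automaton is one whose colours lie in $\{0,1\}$.

The automata we build may have several initial states and missing transitions. A fresh initial state and a sink of odd colour remove both features, at the cost of two states.

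Let $C=\col(Q)$. A \defin{checker} $\K$ is a tree automaton over the alphabet $C$, with state set $S$, whose colour at a node may depend on the letter as well as the state. In state $s$, reading $a$, it \defin{outputs} a colour $\kappa(s,a)$. A run is accepting if every branch is accepting for the output colouring, and $\K$ accepts the colourings on which it has such a run. A \defin{B\"uchi checker} outputs only $0$ and $1$.

\begin{lemma}\label{lem:product}
The trees on which $\A$ has a run $\rho$ such that $\K$ accepts $\col\circ\rho$ are recognised by a parity automaton with state set $Q\times S$, all of whose colours are outputs of $\K$.
\end{lemma}

\begin{proof}
Run both automata together, letting $\K$ read $\col(q)$ when $\A$ is in state $q$, and give $(q,s)$ the colour $\kappa(s,\col(q))$. A run of the product is a run $\rho$ of $\A$ paired with a run of $\K$ on $\col\circ\rho$. It is accepting exactly when the latter is.
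\end{proof}

\section{Cardinality Constraints and Topological Constraints}\label{sec:statement}

A set $B$ of branches is \defin{nowhere dense} if every node has a descendant lying on no member of $B$. A set is \defin{large} if its complement is a countable union of nowhere dense sets.

Following~\cite{CHS15}, we write $\LCount$ and $\LFin$ for the sets of trees on which some run of $\A$ has countably many, respectively finitely many, rejecting branches. We write $\LInf$, $\LUnc$ and $\LLarge$ for the sets of trees on which some run has an infinite, an uncountable, respectively a large set of accepting branches.

\begin{theorem}\label{thm:main}
From a parity tree automaton $\A$ with state set $Q$ and $d$ colours one can construct
\begin{enumerate}
\item a parity automaton for $\LCount$ with $O(d|Q|)$ states and at most $d+1$ colours;
\item a parity automaton for $\LFin$ with $O(|Q|)$ states and at most $d$ colours;
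\item B\"uchi automata for $\LInf$, $\LUnc$ and $\LLarge$, each with $O(d|Q|)$ states.
\end{enumerate}
\end{theorem}

This contains Theorems~4, 6, 8, 11 and~13 of~\cite{CHS15}. The last of these gives $d+2$ colours for $\LLarge$, in place of a B\"uchi condition.

If all colours of $\A$ have the same parity, the five languages equal $L(\A)$, and a single colour $0$ or $1$ will do. So assume that $C$ contains both an even and an odd colour. By Lemma~\ref{lem:product} it is enough to build a checker for each of the five properties of a colouring $c:\{0,1\}^*\to C$. Input trees and runs of $\A$ play no further part in the proof.

\section{Counting Rejecting Branches}\label{sec:rej}

\subsection{The Case of Countably Many Branches}

The checker guesses a direction mapping and outputs only the colours that set a new minimum since the last turn. This hides the rays and nothing else.

\begin{proposition}\label{prop:count}
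A checker with $d+1$ states and at most $d+1$ output colours accepts exactly the colourings with countably many rejecting branches.
\end{proposition}

\begin{proof}
Fix an even $e>\max C$. The states are $C\cup\{e\}$, and $e$ is initial. In state $m$, reading $a$, the checker sends $\min(m,a)$ to a son of its choice and $e$ to the other son. It outputs $a$ if $a<m$, and $e$ otherwise. Its runs on $c$ thus correspond to the direction mappings on $\{0,1\}^*$, the state being reset to $e$ at each turn.

Along a ray the state is eventually non-increasing, hence eventually constant, so the output is eventually $e$. Any other branch splits into finite blocks, each starting at the root or at a turn. In each block the least output equals the least colour read, so the output and $c$ have the same $\liminf$ along this branch. Therefore a run is accepting if and only if every rejecting branch of $c$ is a ray.

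If such a run exists, there are countably many rejecting branches. Conversely, if there are countably many, enumerate them together with all branches $u0^\omega$. Lemma~\ref{lem:rays} gives a direction mapping on $\{0,1\}^*$ for which they are all rays.
\end{proof}

\subsection{The Case of Finitely Many Branches}

Here the checker counts, up to two, the rejecting branches through each node.

\begin{proposition}\label{prop:fin}
A checker with three states and outputs in $C$ accepts exactly the colourings with finitely many rejecting branches.
\end{proposition}

\begin{proof}
The states are $0,1,2$, all initial. From state $n$ the sons may receive any $n_0,n_1$ with $n=\min(2,n_0+n_1)$. The output is the colour read in state $0$, a fixed even colour of $C$ in state $1$, and a fixed odd colour of $C$ in state $2$. States never increase along a branch.

Suppose that $c$ has finitely many rejecting branches. Label each node by the number of them through it, truncated at $2$. This is a run with finitely many nodes in state $2$. A branch that ends in state $1$ is accepting for the output. So is a branch that ends in state $0$, since it is accepting for $c$.

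Conversely, in an accepting run no branch stays in state $2$. By K\"onig's lemma there is a depth $N$ at which state $2$ does not occur. A rejecting branch of $c$ never enters state $0$, so it is in state $1$ from depth $N$ on. A node in state $1$ has exactly one son in state $1$, so there are at most $2^N$ such branches.
\end{proof}

With Lemma~\ref{lem:product}, these propositions give items 1 and 2 of Theorem~\ref{thm:main}.

\section{Counting Accepting Branches}\label{sec:acc}

\subsection{Witnesses}

A \defin{threshold} on a subtree $T$ is a map $\ell:T\to C$ that satisfies $\ell\le c$ and never decreases along a branch. An example is the \defin{canonical} threshold
\[
\ell(u)=\min\{c(v)\mid v\in T\text{ is a descendant of }u\}.
\]
A node $u\in T$ is \defin{tight} if $\ell(u)=c(u)$, and \defin{good} if it is tight and $c(u)$ is even. Along a branch of $T$ the threshold is eventually constant. If the branch has infinitely many tight nodes, this constant is the $\liminf$ of $c$. Hence:
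\begin{equation}\label{eq:tight}
\parbox{0.8\textwidth}{a branch of $T$ with infinitely many tight nodes is accepting if and only if it has infinitely many good nodes.}
\end{equation}

A \defin{witness} for $c$ is a subtree $T$, with a direction mapping $\delta$ and a threshold $\ell$, such that every ray other than the main one has infinitely many good nodes. The witness is
\begin{itemize}
\item \defin{wide} if its main ray has infinitely many forks;
\item \defin{perfect} if every ray has infinitely many forks;
\item \defin{full} if $T=\{0,1\}^*$.
\end{itemize}
We shall see that these three kinds of witness correspond to infinite, uncountable and large sets of accepting branches. A full witness is perfect, and
\begin{equation}\label{eq:dense}
\text{in a perfect witness, every node of $T$ has a good descendant in $T$.}
\end{equation}
Indeed, following $\delta$ from the node leads to a fork. One son $v$ of this fork is a turn, so $r(v)$ is not the main ray and has infinitely many good nodes.

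\begin{lemma}\label{lem:buchi}
For each of the three kinds, a B\"uchi checker with at most $12d+2$ states accepts exactly the colourings that have a witness of that kind.
\end{lemma}

\begin{proof}
The checker guesses $(T,\delta,\ell)$. Nodes outside $T$ get the state \emph{out}, which passes to both sons. The state at $u\in T$ records $\ell(u)$, whether $u$ is a fork, and a type: \emph{main} on the main ray, \emph{turn} at a turn, and \emph{other} elsewhere. This makes $6d+1$ states, and the initial ones are those of type \emph{main}.

At $u\in T$ the checker requires $\ell(u)\le c(u)$ and chooses a son $u\delta(u)$. That son has type \emph{main} if $u$ does, and type \emph{other} if not. The remaining son has type \emph{turn} if $u$ is a fork, and is \emph{out} if not. Sons in $T$ have threshold at least $\ell(u)$. Runs then correspond exactly to triples $(T,\delta,\ell)$.

A branch sees \emph{out} or \emph{turn} infinitely often precisely when it is not a ray. So the triple is a witness if and only if every branch has infinitely many nodes that are
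\begin{center}
\emph{out}, \emph{turn}, \emph{main} or good.
\end{center}
The witness is wide if and only if every branch has infinitely many nodes that are forks or are not \emph{main}. It is perfect if and only if every branch has infinitely many nodes that are forks, \emph{out} or \emph{turn}. To make it full, delete the state \emph{out}.

Each kind thus needs at most two B\"uchi conditions, both determined by the state and the letter. Combine them as usual with one extra bit that names the condition awaited. When that condition is met, flip the bit and output $0$; otherwise output $1$.
\end{proof}

\subsection{The Case of Infinitely Many Branches}\label{sec:inf}

\begin{proposition}\label{prop:inf}
A colouring has infinitely many accepting branches if and only if it has a wide witness.
\end{proposition}

\begin{proof}
In a wide witness, each fork of the main ray starts a different ray, and these rays are accepting by~\eqref{eq:tight}.

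Conversely, build a branch $\pi_0$ by always moving to a son that lies on infinitely many accepting branches. Every node of $\pi_0$ lies on an accepting branch other than $\pi_0$, so we can choose accepting branches $\pi_1,\pi_2,\dots$ that leave $\pi_0$ at strictly increasing depths. Take $T$ and $\delta$ from Lemma~\ref{lem:rays}, with the canonical threshold. The main ray $\pi_0$ has infinitely many forks. For $n\ge1$, once $\pi_n$ has left $\pi_0$, the descendants in $T$ of its nodes all lie on $\pi_n$. So all late enough occurrences on $\pi_n$ of its $\liminf$ colour are good.
\end{proof}

\subsection{The Case of Uncountably Many Branches}\label{sec:unc}

\begin{proposition}\label{prop:unc}
A colouring has uncountably many accepting branches if and only if it has a perfect witness.
\end{proposition}

\begin{proof}
In a perfect witness, by~\eqref{eq:dense}, from any node of $T$ we can descend to a good node, then to a fork, and then to either son of that fork. Repeating this forever gives $2^{\aleph_0}$ distinct branches with infinitely many good nodes. They are accepting by~\eqref{eq:tight}.

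Conversely, for a node $v$ and an even colour $k$, consider the branches through $v$ whose colours from $v$ on are all at least $k$ and infinitely often equal to $k$. These countably many sets cover the accepting branches, so one of them is uncountable. Call it $B$, and fix its $v$ and $k$.

For each node that lies on only countably many members of $B$, discard those members. This discards countably many branches in all. Let $P$ be the set of remaining branches and $T$ the set of their nodes. Then $P$ is nonempty, and each node of $T$ lies on uncountably many members of $P$. In particular, any branch of $T$ shares each of its nodes with another branch of $T$, so it has infinitely many forks.

Give $T$ the canonical threshold. All descendants of $v$ in $T$ have colour at least $k$, so those of colour $k$ are good. Hence every member of $P$ has infinitely many good nodes. Choose one member of $P$ through each node of $T$ and apply Lemma~\ref{lem:rays}. The result is a perfect witness.
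\end{proof}

\section{Checking Largeness of the Set of Accepting Branches}\label{sec:large}

Supersets and finite intersections of large sets are large. We use two more facts. The first is the Baire category theorem~\cite[Theorem~8.4]{Kechris}: a large set contains a branch through every node. The second is that
\begin{equation}\label{eq:large}
\parbox{0.8\textwidth}{if every node has a descendant in $W$, then the branches with infinitely many nodes in $W$ form a large set.}
\end{equation}
This holds because, for each $n$, the branches with no node of $W$ beyond depth $n$ form a nowhere dense set.

\begin{proposition}\label{prop:large}
A colouring has a large set of accepting branches if and only if it has a full witness.
\end{proposition}

\begin{proof}
In a full witness, the branches with infinitely many good nodes form a large set by~\eqref{eq:dense} and~\eqref{eq:large}. They are accepting by~\eqref{eq:tight}.

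Conversely, give $T=\{0,1\}^*$ the canonical threshold. Every node has a tight descendant, namely any descendant of least colour. By~\eqref{eq:large} and the hypothesis, the accepting branches with infinitely many tight nodes form a large set. By Baire's theorem we can choose one of them through each node. Each has infinitely many good nodes by~\eqref{eq:tight}, so Lemma~\ref{lem:rays} gives a full witness.
\end{proof}

Propositions~\ref{prop:inf}, \ref{prop:unc} and~\ref{prop:large}, together with Lemmas~\ref{lem:product} and~\ref{lem:buchi}, give item 3. This completes the proof of Theorem~\ref{thm:main}.

\section{Recovering Acceptance Games}\label{sec:games}

In~\cite{CHS15} the automata are derived from games. Here games follow from the automata. Fix a tree $t$ and one of the five criteria, with its checker $\K$. \'Elo\"ise first picks an initial state of $\K$. At each node she then picks a transition of $\A$ and a transition of $\K$, and Ab\'elard picks a son. She wins if the outputs of $\K$ satisfy the parity condition. Her strategies are the runs of the product in Lemma~\ref{lem:product}, so she has a winning strategy exactly when $t$ belongs to the language in question. This is a parity game for the two criteria on rejecting branches, and a B\"uchi game for the other three.

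\begin{remark}
Rays also remove the appeal to determinacy from the game that~\cite[Theorem~3]{CHS15} gives for $\LCount$. In that game, after \'Elo\"ise picks a transition of $\A$, Ab\'elard either picks the direction or asks her to pick it. She wins if the parity condition holds or if he asks only finitely often.

Given a run with countably many rejecting branches, make them all rays, as in Proposition~\ref{prop:count}. \'Elo\"ise plays this run and takes the turn whenever she is asked. If she is asked infinitely often, the resulting branch is not a ray, so it is accepting.

For the converse we argue as in~\cite{CHS15}. Fix a winning strategy, and let Ab\'elard ask exactly when he wants the direction she would pick. Each node is reached by one such partial play. This defines a run, and a direction mapping whose turns are her picks. A branch with infinitely many turns must be accepting, so all rejecting branches are rays, and there are countably many.
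\end{remark}

\end{document}
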